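# A short proof of the Paul–Tian theorem on the CM line bundle and the K-energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul and Tian identified Tian's CM line bundle with a combination of Hilbert line bundles. They deduced that Donaldson's invariant $F_1$ is both the CM weight and the slope of the reduced K-energy. We prove the identification in about a page, from one Koszul complex and Serre duality, with no Riemann–Roch theorem and no hypothesis on the Picard group of the base. We then prove the K-energy statement from the discriminant of a finite algebra and a Gaussian integral.

## 1. Statements, earlier proofs, and what is new

### The theorems

Let an algebraic group $G$ act linearly on $V=\mathbb C^{N+1}$, and act on a scheme $S$ of finite type over $\mathbb C$. Let $\mathfrak X\subset S\times\mathbb P(V)$ be a $G$-stable closed subscheme. Assume that $p:\mathfrak X\to S$ is flat, with fibres $X_z$ of Hilbert polynomial
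$$\frac d{n!}\Big(m^n+\frac\mu2m^{n-1}+\cdots\Big).$$
Put $L=\mathcal O(1)$. For an equivariant vector bundle $F$ on $\mathfrak X$, put
$$\delta(F)=\det Rp_*F\in \operatorname{Pic}^G(S).$$
We write $\operatorname{Pic}^G(S)$ additively and extend $\delta$ linearly to virtual bundles.

Paul and Tian [PT] define $\mathbf L_{CM}^{-1}=\delta(\mathcal E)$ and $\mathbf L(m)=\delta(\mathcal E(m))$, where
$$2^{n+1}\mathcal E=(n+1)(K^{-1}-K)(L-L^{-1})^n-\mu(L-L^{-1})^{n+1},$$
$$\mathcal E(m)=2(n+1)L^m\big[(L-1)^n-m(L-1)^{n+1}\big]-\big(\mu+n(n+1)\big)L^m(L-1)^{n+1}.$$
Here $K$ is the relative dualizing sheaf. The definition of $\mathbf L_{CM}$ presupposes that $K$ exists and is invertible, that is, that the fibres are Gorenstein of pure dimension $n$. Remark 4.1 covers a weaker reading of this condition. The bundle $\mathbf L(m)$ is defined for every flat family. Both are $\mathbb Q$-line bundles.

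**Theorem A** (the main theorem, [PT, Theorem 1.1]). *Whenever $\mathbf L_{CM}$ is defined, $\mathbf L_{CM}^{-1}\cong\mathbf L(m)$ equivariantly, for every $m\in\mathbb Z$. More precisely, if $q$ and $q\mu$ are integers, then*
$$\delta(2^{n+1}q\,\mathcal E)=\delta(2^{n+1}q\,\mathcal E(m))\quad\text{in }\operatorname{Pic}^G(S).$$

In [PT] it is also assumed that $S$ is projective, that $G$ is semisimple, and that $c_1:\operatorname{Pic}S\to H^2(S,\mathbb Z)$ is injective. We need none of this.

Let $\lambda$ be a one-parameter subgroup of $G$, let $X\subset\mathbb P(V)$, and let $X_0$ be the flat limit of $\lambda(t)X$ as $t\to0$. The group acts on polynomials by $s\mapsto s\circ\sigma^{-1}$. For large $m$, write the weight of $\lambda$ on $\det H^0(X_0,\mathcal O(m))$ as $a_{n+1}m^{n+1}+a_nm^n+\cdots$. Donaldson's invariant is
$$F_1(\lambda,X)=\frac{n!}{2d}(2a_n-\mu a_{n+1}).$$
Weights of line bundles are always taken on their fibres. Using the dual lines would reverse the signs of all weights and of $F_1$.

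**Theorem B** ([PT, Theorem 1.2]). *Let $X=X_z$, and suppose that $z_0=\lim_{t\to0}\lambda(t)z$ exists in $S$. The weight of $\lambda$ at $z_0$ on $\mathbf L(m)$, and on $\mathbf L_{CM}^{-1}$ whenever it is defined, is $2d(n+1)F_1(\lambda,X)$.*

In [PT] this is stated for one particular family, to which Theorem 1.1 is applied. Remark 4.2 shows that flatness of that family has to be assumed.

Now let $X\subset\mathbb P(V)$ be smooth and connected of dimension $n\ge1$. Let $\omega\in c_1(L)$ be the Fubini–Study form, and put $\omega_\varphi=\omega+\frac i{2\pi}\partial\bar\partial\varphi$. We normalize the curvature by $\operatorname{Ric}\in c_1(X)$ and $\operatorname{Scal}(\omega)\,\omega^n=n\operatorname{Ric}(\omega)\wedge\omega^{n-1}$, so that $\operatorname{Scal}$ has mean $\mu$. The K-energy is defined by $\nu(0)=0$ and
$$d\cdot\partial_s\nu(\varphi_s)=\int_X\dot\varphi_s\,\big(\mu-\operatorname{Scal}(\omega_{\varphi_s})\big)\,\omega_{\varphi_s}^n .$$
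Another reference form in $c_1(L)$ changes $\nu$ by a constant. For $\sigma\in GL(V)$ put $\varphi_\sigma=\log(|\sigma v|^2/|v|^2)$.

**Theorem C** ([PT, Theorem 1.3]). *There is a function $\Psi_X:GL(V)\to\mathbb R$, bounded above, such that for every one-parameter subgroup $\lambda$,*
$$d\,\nu(\varphi_{\lambda(t)})-\Psi_X(\lambda(t))=4d\,F_1(\lambda,X)\log|t|+O(1)\qquad(t\to0).$$
*Moreover $\Psi_X(\lambda(t))=j_\lambda\log|t|^2+O(1)$ for an integer $j_\lambda\ge0$, which is positive exactly when the limit cycle has a multiple component.*

### Earlier proofs

Three routes to Theorem A are known to us.

- Paul and Tian [PT, PT1] compare first Chern classes by Grothendieck–Riemann–Roch. They then use the injectivity of $c_1$ and the uniqueness of linearizations.
- Phong, Ross and Sturm [PRS] remove the hypothesis on $c_1$ when $\mathfrak X$ and $S$ are smooth, and note an extension to relative complete intersections. They use Deligne pairings and an induction by Bertini's theorem, and must show that their local isomorphisms are independent of all choices.
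- Eriksson and Freixas i Montplet [EF] obtain the underlying identity of $\mathbb Q$-line bundles for local complete intersection morphisms over a general base. It is a consequence of their functorial Riemann–Roch theorem.

The proofs of Theorem C in [PT, PT2] rest on Tian's analysis of singular metrics on the CM bundle (see [T]). They use Bott–Chern forms, integrals over degenerating fibres, and a smooth or resolved total space. The slope of the K-energy is computed with metrized Deligne pairings in [PRS] for smooth test configurations. The general case is in [BHJ], by resolution of singularities and volume estimates; see also [DR, SD]. Those papers also treat rays more general than the ones considered here.

### What is new

The contribution is the proofs, together with the generality of Theorem A.

1. Theorem A is reduced to Serre duality. Modulo terms killed by a Koszul complex, $\mathcal E(m)-\mathcal E$ is a multiple of $F+(-1)^nK\otimes F^\vee$ with $F=(L-1)^n$. No Chern classes, Deligne pairings, induction or gluing are needed.
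2. Up to a bounded term, $\Psi_X$ is the logarithm of the norm of a discriminant that is regular on a projective variety. Its upper bound and its behaviour at multiple components follow at once.
3. The only curvature computation is a Gaussian integral on the smooth variety $X$. We resolve no singularities and estimate no integral over a degenerating fibre.

Two intermediate statements are known, and we prove both in full. Lemma 1 is the polynomiality of the determinant of cohomology [KM, Du, BE]. Its proof here follows the tradition of Cayley's resultant complexes; compare [KM, MG]. Formula (8) is due to Paul [P1, P2], and its Chow-form part goes back to Zhang [Z].

Some other ideas are also borrowed. That duality determines the second coefficient of a Hilbert polynomial is classical. Trace-form discriminants of linear sections appear in [PRS]. Discriminants in families are studied in [P3, PS].

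## 2. Proof of Theorems A and B

We use three foundational facts.

- **Determinants** [KM, Chapter I]. The line bundle $\delta(F)$ is defined for coherent $F$ flat over $S$. It is functorial and commutes with base change. A bounded exact complex canonically trivializes the alternating product of the $\delta$'s of its terms.
- **Serre duality** [H]. There is a canonical isomorphism $Rp_*(K\otimes F^\vee)[n]\cong(Rp_*F)^\vee$. Hence
$$\delta(KL^{-j})=(-1)^{n+1}\delta(L^j).\tag{1}$$
- **Hartogs extension** [EGA, 5.10.5, 6.3.1]. Sections of a line bundle extend uniquely across a closed set at whose points the depth is at least $2$. For a flat morphism, the depth at a point is the depth in the base plus the depth in the fibre. So extension holds across a closed subset of a vector bundle $T\to S$ that has codimension at least $2$ in every fibre.

Regard $\delta$ as an additive map on the Laurent polynomial ring $\mathbb Z[L^{\pm1},K^{\pm1}]$. Let $I$ be the ideal $(L-1,K-1)$. For a flat family without an invertible $K$, omit $K$ from both.

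**Lemma 1.** $\delta(I^{n+2})=0$.

*Proof.* Take $M=KL^j$ with $j$ so large that $p_*M$ is a vector bundle generating $M$. The ideal $I$ is generated by $1-L^{-1}$ and $1-M^{-1}$. So $I^{n+2}$ is additively spanned by elements
$$\Phi=F\prod_{i=1}^{n+2}(1-M_i^{-1}),\qquad F\text{ a monomial},\quad M_i\in\{L,M\}.$$
Each $M_i$ is an equivariant quotient of $p^*E_i$, where $E_i$ is $V^*\otimes\mathcal O_S$ or $p_*M$.

Let $T\to S$ be the total space of $\bigoplus E_i$. A point of $T_z$ gives sections $s_i$ of $M_i|_{X_z}$. Let $\Gamma\subset T$ be the closed invariant set where these sections have a common zero. Vanishing at a given point of $X_z$ imposes $n+2$ independent linear conditions, and $\dim X_z=n$. Hence $\Gamma_z$ has codimension at least $2$ in $T_z$.

Over $T\setminus\Gamma$, the Koszul complex of $(s_1,\dots,s_{n+2})$ tensored with $F$ is exact. The alternating sum of its terms is $\Phi$. So the pullback of $\delta(\Phi)$ to $T\setminus\Gamma$ has a canonical, hence invariant, nowhere vanishing section.

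This section and its inverse extend to $T$. By uniqueness, the extensions are invariant and inverse to each other. Restricting to the zero section of $T$ trivializes $\delta(\Phi)$ equivariantly. ∎

**Proof of Theorem A.** Put $y=L-1$ and $x=1-L^{-1}=L^{-1}y$. Modulo $I^2$ we have
$$L^m\equiv1+my,\qquad L-L^{-1}\equiv2y,\qquad K^{-1}-K\equiv2(1-K).$$
Therefore, modulo $I^{n+2}$,
$$\mathcal E(m)\equiv2(n+1)y^n-\big(\mu+n(n+1)\big)y^{n+1},\tag{2}$$
$$\mathcal E\equiv(n+1)(1-K)y^n-\mu y^{n+1}.$$
Subtracting gives
$$\mathcal E(m)-\mathcal E\equiv(n+1)\big(y^n+Ky^n-ny^{n+1}\big)\equiv(n+1)\big(y^n+Kx^n\big).$$
After multiplication by $2^{n+1}q$, these congruences hold over $\mathbb Z$. By (1),
$$\delta(Kx^n)=(-1)^{n+1}\delta\big((1-L)^n\big)=-\delta(y^n).$$
The theorem now follows from Lemma 1. ∎

**Proof of Theorem B.** Let $w(m)$ be the weight of $\delta(L^m)$ at $z_0$, and let $\Delta$ be the forward difference operator. Then $\delta(L^my^k)$ has weight $\Delta^kw(m)$. By Lemma 1, $w$ is a polynomial of degree at most $n+1$ on all of $\mathbb Z$. For large $m$ it is the weight on $\det H^0(X_0,\mathcal O(m))$, so its top coefficients are $a_{n+1}$ and $a_n$. Thus
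$$\Delta^{n+1}w(0)=(n+1)!\,a_{n+1},\qquad \Delta^nw(0)=n!\,a_n+\tfrac n2(n+1)!\,a_{n+1}.$$
By (2), which does not involve $K$, the weight of $\mathbf L(m)$ is
$$(n+1)!\,(2a_n-\mu a_{n+1})=2d(n+1)F_1.$$
Theorem A gives the same weight for $\mathbf L_{CM}^{-1}$. ∎

## 3. Proof of Theorem C

Let $G=GL(V)$. Let $S$ be the normalization of the closure of the orbit of $X$ in the Hilbert scheme. It is a normal projective $G$-variety carrying a flat family $\mathfrak X$. Let $z_1\in S$ be the point over $[X]$. Put
$$\mathcal R=\delta(x^{n+1}),\qquad\mathcal D=-2\delta(x^n),\qquad\kappa=n-\frac\mu{n+1}.$$
Modulo $I^{n+2}$ we have $x^{n+1}\equiv y^{n+1}$ and $x^n\equiv y^n-ny^{n+1}$. So (2) gives
$$\mathbf L(m)=(n+1)(\kappa\mathcal R-\mathcal D).\tag{3}$$

We shall see that $\mathcal R$ and $\mathcal D$ carry a resultant and a discriminant, and that the K-energy is a combination of their logarithmic Gaussian averages.

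### 3.1. Tangent linear sections

Let $k\in\{n,n+1\}$ and $W=V^*$. View $A\in W^k$ as a matrix $(A_{ij})$, $1\le i\le k$, $0\le j\le N$, whose rows are linear forms $\ell_1,\dots,\ell_k$. A point $\xi=([v],[c])$ of $X\times\mathbb P^{k-1}$ determines, and is determined by, the hyperplane $\xi^\perp=\{A:cAv=0\}$.

Let $\mathcal N_\xi$ be the space of $A$ such that $Av=0$ and the form $cA$ vanishes on the embedded tangent space of $X$ at $[v]$. These spaces form a vector bundle $\mathcal N$ over $X\times\mathbb P^{k-1}$, with total space of dimension $\dim W^k-1$. Let $\Sigma_k$ be the image of the projection $\rho:\mathcal N\to W^k$. It is closed and irreducible. Concretely:

- $\Sigma_{n+1}$ consists of the $A$ that have a zero on $X$;
- $\Sigma_n$ consists of the $A$ that have a non-transverse zero on $X$.

Fix $\xi$. Choose unitary coordinates on $V$ and $\mathbb C^k$ in which $X\times\mathbb P^{k-1}$ is parametrized near $\xi$ by
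$$v(u)=(1,u_1,\dots,u_n,q_{n+1}(u),\dots,q_N(u)),\qquad c(b)=(1,b_2,\dots,b_k),$$
with $q_\alpha=O(|u|^2)$. Then $\mathcal N$ is defined by the vanishing of $c(b)Av(u)$ and of its first derivatives in $(u,b)$. At the origin, the value and the gradient of this function are
$$A_{10}\quad\text{and}\quad A'=(A_{11},\dots,A_{1n},A_{20},\dots,A_{k0}).$$
Let $A''$ denote the remaining entries of $A$. Then $(u,b,A'')$ are coordinates on $\mathcal N$ near $\mathcal N_\xi$. Differentiating the equations of $\mathcal N$ at a point of $\mathcal N_\xi$ gives
$$dA_{10}=0,\qquad dA'=-\Theta\binom{du}{db},\qquad \Theta=\begin{pmatrix}Q&B^T\\B&0\end{pmatrix}.\tag{4}$$
Here $\Theta$ is the Hessian of $c(b)Av(u)$, so
$$Q=\sum_{\alpha>n}A_{1\alpha}\,q_\alpha''(0),\qquad B=(A_{ij})_{2\le i\le k,\ 1\le j\le n}.$$
Expanding the determinant,
$$\det\Theta=\pm(\det B)^2\quad(k=n+1),\qquad\det\Theta=\pm Q(\beta,\beta)\quad(k=n),\tag{5}$$
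where $\beta\in\ker B$ is the vector of signed maximal minors of $B$. It satisfies $|\beta|^2=\det BB^*$. For $n=1$, take $\beta=1$.

By (4), the real Jacobian of $\rho$ in these coordinates is $|\det\Theta|^2$. Where it is nonzero, $d\rho$ has image $\xi^\perp$. So if $\Sigma_k$ is not a hypersurface, $\det\Theta$ vanishes identically.

If $\Sigma_k$ is a hypersurface, generic smoothness shows that $\det\Theta\ne0$ at every preimage of a general $A\in\Sigma_k$. Then $T_A\Sigma_k=\xi^\perp$ determines $\xi$. Hence *a general point of $\Sigma_k$ has exactly one preimage, and its unit conormal is $(c_iv_j)$, where $|c|=|v|=1$.*

### 3.2. The resultant and the discriminant

By a *reduced equation* of $\Sigma_k$ we mean an irreducible polynomial defining it, or a nonzero constant if $\Sigma_k$ is not a hypersurface.

**Lemma 2.** *There are invariant sections $R$ of $\mathcal R$ on $S\times W^{n+1}$ and $D$ of $\mathcal D$ on $S\times W^n$ with the following properties.*

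*(a) The polynomial $R_z=R(z,\cdot)$ is nonzero for every $z\in S$.*

*(b) The polynomial $D_z$ is zero exactly when the $n$-cycle of $X_z$ has a multiple component.*

*(c) $R_{z_1}$ and $D_{z_1}$ are reduced equations of $\Sigma_{n+1}$ and $\Sigma_n$.*

*Proof.* Let $\mathfrak X^\circ\subset\mathfrak X$ be the open set where the fibres are Cohen–Macaulay of dimension $n$ [EGA, 12.1.1]. Let $U\subset S\times W^n$ be the invariant open set of $(z,A)$ for which $Z=X_z\cap\{A=0\}$ is finite and lies in $\mathfrak X^\circ$.

The complement of $U$ has codimension at least $2$. Indeed, $\dim(X_z\setminus\mathfrak X^\circ)<n$, so $U_z$ is dense in $W^n$ for every $z$. This settles the part lying over the boundary of the open orbit. For $z$ in the orbit, the variety $\{([v],A):[v]\in X_z,\ Av=0\}$ is irreducible and generically finite over $W^n$. Its positive-dimensional fibres therefore lie over a set of codimension at least $2$.

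Over $U$, the forms $\ell_1,\dots,\ell_n$ are a regular sequence on each fibre along $Z$. So $Z$ is finite and flat over $U$, and the Koszul complex resolves $\mathcal O_Z$ [EGA, 11.3.8]. Hence, on $U$,
$$\det p_*\mathcal O_Z=\delta(x^n),\qquad\det p_*(L^{-1}|_Z)=\delta(L^{-1}x^n).$$
Let $D$ be the determinant of the trace form of the algebra $p_*\mathcal O_Z$. On $U\times W$, let $R$ be the determinant of the multiplication map
$$\ell_{n+1}:p_*(L^{-1}|_Z)\to p_*\mathcal O_Z.$$
These are invariant sections of $\mathcal D$ and $\mathcal R$. They extend everywhere because $S$ is normal. Over $U$, the section $D$ vanishes exactly when $Z$ is nonreduced, and $R$ vanishes exactly when $\ell_{n+1}$ has a zero on $Z$. This proves (a).

If $X_z$ has no multiple $n$-dimensional component, a general $Z$ is reduced by Bertini's theorem. If it has one, every $Z$ meets it. At such a point the tangent space of $X_z$ has dimension greater than $n$, so $Z$ is nonreduced. This proves (b).

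For (c), the zero sets of $R_{z_1}$ and $D_{z_1}$ agree with $\Sigma_{n+1}$ and $\Sigma_n$ outside codimension $2$. It remains to check multiplicity one. For general $\ell_1,\dots,\ell_n$, the polynomial $R_{z_1}$ is a product of distinct linear factors in $\ell_{n+1}$, one for each point of $Z$. So it is not a proper power.

Suppose $\Sigma_n$ is a hypersurface, and take a general $A\in\Sigma_n$. By §3.1, $A$ has exactly one non-transverse zero, and $Q(\beta,\beta)\ne0$ there. In the coordinates of §3.1, the forms $\ell_2,\dots,\ell_n$ cut out a smooth curve tangent to $\beta$. On this curve $\ell_1/v_0=\zeta^2$ for a local coordinate $\zeta$. Replace $\ell_1$ by $\ell_1-\varepsilon v_0$. The algebra of $Z$ becomes the product of an étale algebra and $\mathbb C\{\varepsilon\}[\zeta]/(\zeta^2-\varepsilon)$. The latter has discriminant $4\varepsilon$, so $D_{z_1}$ vanishes to first order. ∎

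### 3.3. A Gaussian integral

Let $r=\dim W^k$, and let $g(A)=\pi^{-r}e^{-|A|^2}$ be the standard Gaussian density. For a polynomial $f$ on $W^k$, put
$$\mathsf M(f)=\int_{W^k}\log|f|^2\,g,\qquad f^\sigma(A)=f(A\sigma).$$
For nonzero polynomials of bounded degree, and any norm on them,
$$\mathsf M(f)=\log\|f\|^2+O(1).\tag{6}$$
To see this, scale $f$ so that its maximum modulus on the unit ball is $1$, attained at $A_0$. Then $\log|f|\le C(1+|A|)$, with $C$ independent of $f$. By subharmonicity, $\log|f|$ has nonnegative integral over the ball of radius $j\geq 1$ about $A_0$. So $\big|\log|f|\big|$ has integral at most $C'j^{2r+1}$ over that ball. Summing over $j$ against the Gaussian decay gives (6).

**Lemma 3.** *Let $f$ be a reduced equation of $\Sigma_k$. Let $H$ be a Hermitian matrix, and put $\sigma_s=e^{sH/2}$ and $h([v])=\langle Hv,v\rangle/|v|^2$. Then*
$$\partial_s\big|_{s=0}\mathsf M(f^{\sigma_s})=\begin{cases}(n+1)\int_Xh\,\omega^n,&k=n+1,\\[3pt] \int_Xh\,\big(n(n+1)-\operatorname{Scal}(\omega)\big)\,\omega^n,&k=n.\end{cases}$$

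*Proof.* **Step 1: reduction to an integral over $X$.** Diagonalize $H$ unitarily, with eigenvalues $h_j$. Then $\mathsf M(f^{\sigma_s})=\int\log|f|^2\,g_s$, where $g_s$ is the Gaussian density under which $A_{ij}$ has variance $e^{sh_j}$. It satisfies the heat equation
$$\partial_sg_s\big|_{s=0}=\sum_{i,j}h_j(|A_{ij}|^2-1)\,g=\sum_{i,j}h_j\frac{\partial^2g}{\partial A_{ij}\,\partial\bar A_{ij}}.$$
Suppose $\Sigma_k$ is a hypersurface. Its unit conormal is $(c_iv_j)$, so the Poincaré–Lelong formula reads
$$\frac{\partial^2\log|f|^2}{\partial A_{ij}\,\partial\bar A_{ij}}=\pi\,|c_iv_j|^2\,d\mathrm{vol}_{\Sigma_k}.$$
We may test this against $g$: insert increasing cutoffs, and use dominated convergence on the left and monotone convergence on the right. Since $\sum h_j|c_iv_j|^2=h([v])$, the derivative we want is $\pi\int_{\Sigma_k}h\,g\,d\mathrm{vol}$.

Pull this integral back by $\rho$, which is generically one-to-one with Jacobian $|\det\Theta|^2$. Integration over $\mathcal N_\xi$, which has codimension $n+k$ in $W^k$, gives $\pi^{1-n-k}\,h\,\mathbb E|\det\Theta|^2$. Here $\mathbb E$ is the mean over independent standard complex Gaussian entries $A''$.

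Lebesgue measure in $(u,b)$ at the origin is the Fubini–Study volume. This is $\pi^n\omega^n/n!$ on $X$, and has total mass $\pi^{k-1}/(k-1)!$ on $\mathbb P^{k-1}$. Therefore
$$\partial_s\big|_{s=0}\mathsf M(f^{\sigma_s})=\frac1{n!\,(k-1)!}\int_Xh\;\mathbb E|\det\Theta|^2\;\omega^n.\tag{7}$$
If $\Sigma_k$ is not a hypersurface, both sides of (7) are zero.

**Step 2: the mean.** By Gram–Schmidt, $\det BB^*$ is distributed as a product of squared norms of independent standard Gaussian vectors of dimensions $n,n-1,\dots,n-k+2$. In dimension $j$, the fourth power of the norm has mean $j(j+1)$. Hence
$$\mathbb E(\det BB^*)^2=\begin{cases}n!\,(n+1)!,&k=n+1,\\ n!\,(n+1)!/2,&k=n.\end{cases}$$
With (5) and (7), this settles the case $k=n+1$.

Let $k=n$. The matrices $Q$ and $B$ are independent. By unitary invariance, the line through $\beta$ is uniformly distributed and independent of $|\beta|$. For symmetric $Q$, the mean of $|Q(e,e)|^2$ over unit vectors $e$ is $\frac2{n(n+1)}\sum|Q_{ij}|^2$. So (5) gives
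$$\mathbb E|\det\Theta|^2=n!\,(n-1)!\sum_{\alpha,i,j}|\partial_i\partial_jq_\alpha(0)|^2.$$
The last sum is $n(n+1)-\operatorname{Scal}(\omega)$, by the Gauss equation. Explicitly,
$$\log\det\big(\partial_i\bar\partial_j\log|v(u)|^2\big)=-(n+1)|u|^2+\sum_{\alpha,j}|\partial_jq_\alpha|^2+O(|u|^3),$$
and applying $-\sum_i\partial_i\bar\partial_i$ at $u=0$ gives the scalar curvature. ∎

Choose continuous Hermitian metrics on $\mathcal R$ and $\mathcal D$, and unit vectors $e_R,e_D$ in their fibres at $z_1$. Write $R_{z_1}=R_X\,e_R$ and $D_{z_1}=D_X\,e_D$. Then, for all $\sigma\in G$,
$$d\,\nu(\varphi_\sigma)=\big[\mathsf M(D_X^\sigma)-\mathsf M(D_X)\big]-\kappa\big[\mathsf M(R_X^\sigma)-\mathsf M(R_X)\big].\tag{8}$$

Indeed, both sides are unchanged when $\sigma$ is multiplied on the left by a unitary matrix. So it suffices to compare them along $\sigma_s=e^{sH/2}$. Both vanish at $s=0$. The polynomials $R_X^{\sigma_s}$ and $D_X^{\sigma_s}$ are reduced equations for the variety $\sigma_sX$, and $\partial_s\varphi_{\sigma_s}=h\circ\sigma_s$. By Lemma 3 applied to $\sigma_sX$, the right side has derivative
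$$\int_{\sigma_sX}h\,\big(n(n+1)-\operatorname{Scal}-\kappa(n+1)\big)\,\omega^n=\int_{\sigma_sX}h\,(\mu-\operatorname{Scal})\,\omega^n.$$
By definition, this is also the derivative of the left side.

### 3.4. Conclusion

For $z\in S$, read $R_z$ and $D_z$ as scalar polynomials by means of unit vectors in $\mathcal R_z$ and $\mathcal D_z$. Define
$$\psi(z)=\mathsf M(D_z)-\kappa\,\mathsf M(R_z),\qquad\Psi_X(\sigma)=\psi(\sigma z_1)-\psi(z_1).$$
These polynomials have bounded degree, and their norms are continuous on the compact space $S$. Since $R_z$ is never zero, (6) gives
$$\psi(z)=\log\|D_z\|^2+O(1)\quad\text{uniformly on }S.$$
Thus $\Psi_X$ is bounded above. Also $\Psi_X(\lambda(t))=j_\lambda\log|t|^2+O(1)$, where $j_\lambda$ is the order of vanishing of $t\mapsto D_{\lambda(t)z_1}$ at $t=0$. By Lemma 2(b), $j_\lambda>0$ exactly when the limit cycle has a multiple component.

Invariance of $R$ and $D$ means that $R_{\sigma z_1}=R_X^\sigma\cdot\sigma e_R$ and $D_{\sigma z_1}=D_X^\sigma\cdot\sigma e_D$. So (8) becomes
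$$d\,\nu(\varphi_\sigma)-\Psi_X(\sigma)=\kappa\log\|\sigma e_R\|^2-\log\|\sigma e_D\|^2.\tag{9}$$

Let $e$ be a nonzero vector over $z_1$ in a linearized line bundle. Write $\lambda(t)e=t^we(t)$, with $e(t)$ regular and nonzero at $t=0$. Then $\lambda(s)e(t)=s^we(st)$, so $w$ is the weight at the limit point. Thus $\log\|\lambda(t)e\|^2=w\log|t|^2+O(1)$.

By (3) and Theorem B, the weight of $\kappa\mathcal R-\mathcal D$ is $2dF_1(\lambda,X)$. Hence at $\sigma=\lambda(t)$, the right side of (9) is $4dF_1(\lambda,X)\log|t|+O(1)$. This proves Theorem C. ∎

## 4. Two remarks on the hypotheses in [PT]

Neither remark is used above.

**4.1. Fibres that are not Cohen–Macaulay.** One could ask only that $K=\mathcal H^{-n}(p^!\mathcal O_S)$ be invertible. Theorem A remains true. Duality holds with $p^!\mathcal O_S[-n]$ in place of $K$. So it suffices to show that $\delta(Cx^n)=0$, where $C$ is the cone of $K\to p^!\mathcal O_S[-n]$, a complex perfect over $S$.

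The complex $C$ is supported where the fibres fail to be Cohen–Macaulay of dimension $n$. This set has dimension at most $n-1$ in each fibre. Over an associated point $z$ of $S$ it has dimension at most $n-2$. Indeed, $\mathfrak X$ lies locally in a flat relative complete intersection $Y$ of relative dimension $n$, and locally
$$\mathcal O_{\mathfrak X}\cong K\cong\mathcal Hom(\mathcal O_{\mathfrak X},\mathcal O_Y)\subset\mathcal O_Y.$$
By flatness $\operatorname{Ass}X_z\subset\operatorname{Ass}Y_z$. So $X_z$ has pure dimension $n$ and no embedded points, and is therefore Cohen–Macaulay in codimension one.

Now repeat the proof of Lemma 1 with $C$ in place of $F$ and with $n$ sections of $L$. Let $\Gamma$ be the set where they have a common zero on the support of $C$. It has codimension at least $1$ in every fibre of $T$, and at least $2$ over points of depth $0$. So the depth along $\Gamma$ is at least $2$, and the same extension argument applies.

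**4.2. The De Concini–Procesi family.** Theorem 1.2 of [PT] is stated for the closure of $\{(\sigma,v):v\in\sigma X\}$ over the wonderful compactification $\overline G$. Theorem B covers this family whenever it satisfies the hypotheses of [PT, Theorem 1.1], from which that statement is deduced. Without flatness, the statement can fail.

For $G=SL(V)$, every line bundle on $\overline G$ is $G\times G$-linearizable, and its $G$-linearization is unique. So its weight at $\lim\lambda(t)$ depends only on the conjugacy class of $\lambda$. This is not true of $F_1$. Take a smooth conic and $\lambda$ conjugate to $\operatorname{diag}(t,1,t^{-1})$. If $\lambda$ preserves the conic, then $F_1=0$. For a general conjugate the limit is a double line, the weight polynomial is $m^2-m$, and $F_1=-3/4$.

This is why §3 works over the Hilbert scheme, as in [PT1]. There the family is flat for every $X$, so Theorem C needs no additional hypothesis.
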